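\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Succinct Dynamic Rank/Select without Treaps:\\ Letting Collisions Pay for the Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuszmaul, Liang, and Zhou on succinct dynamic rank/select, and strengthen the theorem in the process. For a set of $n$ keys from a universe of size $U$, and words of $w=\Theta(\log U)$ bits, we obtain a \emph{deterministic} data structure with the optimal amortized time $O(1+\log n/\log w)$ that occupies
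\[
\log\binom Un+O\Bigl(wn\big/2^{\sqrt{\log n/\log w}}\Bigr)+\polylog U
\]
bits. The original data structure is randomized, and has a cube root in place of the square root.

Our building block is a tree of fixed shape over equal-length buckets. A bucket with several keys simply holds an AVL tree. Sets with crowded buckets are so rare that all the AVL pointers together add only $O(1)$ bits to the size of the building block.
\end{abstract}

\section{Introduction}

This paper concerns the following question: How much machinery is needed to store a changing set of integers in almost optimal space, while answering rank and select queries in optimal time?

A data structure for this task is called a dynamic \defn{fully indexable dictionary (FID)}. If it holds $n$ keys from a universe of size $U$, then its \defn{redundancy} is the number of bits it uses beyond $\log\binom Un$. With $w$-bit words and linear space, one can achieve time $O(1+\log n/\log w)$ \cite{PT14}, which matches the lower bound of Fredman and Saks \cite{FS89}.

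For $U=\poly(n)$, Pibiri and Venturini \cite{PV20} achieved this time with redundancy $O(n)$. Li, Liang, Yu, and Zhou \cite{LLYZ23} achieved redundancy $O(U/2^{\log^{0.199}U})$, which is small only for dense sets. The first $o(n)$ bound for all polynomial universes is due to Kuszmaul, Liang, and Zhou \cite{KLZ26}, whose redundancy is $O(wn/2^{(\log n/\log w)^{1/3}})+\polylog U$, with expected time bounds. Since then, Domingues \cite{Dom26a,Dom26b} has given FIDs with worst-case time bounds, and Blelloch et al.\ \cite{BHKLZ26} have given FIDs whose space depends on the gaps between keys. The overheads in these later bounds are at least linear in $n$, so they do not imply the theorem of \cite{KLZ26}.

\paragraph{The cost of a data-dependent tree.}
The shape of a balanced search tree carries information of its own, and there is no room to store it. In \cite{KLZ26}, this is overcome with a treap, whose shape is a function of its keys. Compressing the treap takes a specially designed hash function, several approximate distributions, two kinds of entropy encoders, and a fallback encoding for bad hash values.

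\paragraph{This paper: A short deterministic solution.}
We prove the following theorem without any of these components. It implies the main theorem of \cite{KLZ26} for all $n$ and $U$.

\begin{theorem}\label{thm:main}
On a word RAM with $w=\Theta(\log U)$, there is a deterministic dynamic FID with the following guarantees, where $n$ is the current number of keys.
\begin{itemize}
\item Updates take amortized time $O(1+\log n/\log w)$.
\item Rank and select take worst-case time $O(1+\log n/\log w)$.
\item At all times, including in the middle of an update, the number of bits in use is at most
\[
\log\binom Un+O\Bigl(wn\big/2^{\sqrt{\log n/\log w}}\Bigr)+\polylog U.
\]
\end{itemize}
\end{theorem}

For $U=\poly(n)$, the redundancy is $n/2^{(\log n)^{1/2-o(1)}}$.

\paragraph{The main building block: A tree whose shape never changes.}
As in \cite{KLZ26}, we cut the set into small blocks, so most of the work is in storing one block.

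\begin{proposition}[Informal version of Proposition \ref{prop:block}]\label{prop:informal}
Given a shared table of $w\cdot2^{O(\log^2B)}$ words, an FID with fewer than $B$ keys can be maintained with redundancy $O(w)$ in $O(\log^2B)$ worst-case time per operation.
\end{proposition}

The table is larger than the one for the treap, but it is negligible in Theorem \ref{thm:main}. The proof rests on three observations.
\begin{enumerate}
\item \textbf{Collisions pay for pointers.} Cut the block's universe into about $B^{11}$ equal buckets. A fixed binary tree over the buckets has depth $O(\log B)$, and the only difficulty is that many keys may share a bucket. But each such collision makes a set rarer by a factor of about $B^9$. We can therefore spend $9\log B$ extra bits per collision, which is enough for an AVL tree.
\item \textbf{Two arrays can share memory by an even/odd recursion.} One formula packs two resizable arrays into one, with no gaps and with few words moving when a length changes.
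\item \textbf{The moves can be tabulated.} The words that an update must move depend only on $O(\log^2B)$ bits describing one root-to-leaf path, and on the bucket length. We look them up.
\end{enumerate}

\paragraph{Relation to earlier techniques.}
Splitting keys into high and low bits goes back to Elias and Fano \cite{Eli74,Fan71}, and is applied to small blocks in the static FID of \cite{LZ25}. Compressing a tree of counts with \emph{spills} is due to P\v{a}tra\c{s}cu \cite{Pat08}. Making such a tree dynamic by placing an \emph{adapter} at each node is due to Li et al.\ \cite{LLYZ23}, and is also how \cite{KLZ26} proceeds. Our Lemma \ref{lem:adapter} is a shorter proof of their adapter bound, by a recursion modeled on Batcher's odd-even merge \cite{Bat68}. The blocks and pages of Section \ref{sec:main} follow \cite{BCDMS99,LLYZ23,KLZ26}. We prove everything that we need from these works. Our only black boxes are AVL trees and the two non-succinct data structures stated next.

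\section{Preliminaries and Formal Statement of Proposition \ref{prop:informal}}

\paragraph{Preliminaries.}
Logarithms are base two, and $[k]=\{0,\dots,k-1\}$. An FID maintains $S\subseteq[U]$ under insertions of absent keys and deletions of present keys. The query $\texttt{Rank}(x)$ counts the keys below $x$, and $\texttt{Select}(i)$ finds the $i$-th smallest key. Arithmetic on $O(w)$-bit integers takes constant time, as does finding the most significant bit \cite{FW93}. As in \cite{KLZ26}, space is the length of the prefix of memory in use. We assume that $w$ exceeds a large constant, since otherwise $U=O(1)$.

Both of the following data structures are deterministic. On at most $s$ integers of $O(w)$ bits, they use $O(s)$ words and $O(1+\log s/\log w)$ time per operation.

\begin{theorem}[\cite{PT14}]\label{thm:pt}
Within these bounds, one can maintain a set under insertion, deletion, rank, and select.
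\end{theorem}

\begin{theorem}[\cite{BCC18}]\label{thm:sums}
Within these bounds, one can maintain a sequence of nonnegative integers under the following operations: compute a prefix sum; find the first prefix whose sum is at least a given value; add $\pm1$ to an entry; and divide an entry into two consecutive entries with the same total.
\end{theorem}

\paragraph{The main building block.}
Sections \ref{sec:tree}--\ref{sec:ram} prove the following statement.

\begin{proposition}\label{prop:block}
Let $b\ge1$ be an integer with $12b^2\le w$, and let $B=2^b$. In time $w\cdot2^{O(b^2)}$, one can compute a table with which, for any $u\le U$, an FID on $m<B$ keys from $[u]$ can be maintained as follows.
\begin{itemize}
\item It consists of an $O(1)$-word header and a resizable array of at most $\frac1w\log\binom um+O(1)$ words.
\item Each operation takes $O(b^2)$ time and scratch words, and changes the array's length by $O(1)$.
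\item An empty instance can be created in constant time.
\end{itemize}
\end{proposition}

\section{The (Uncompressed) Bucket Tree}\label{sec:tree}

\paragraph{The tree.}
Let $q=2^k$ be the smallest power of two with $k\ge0$ and $u\le qB^{11}$, and let $H=\lceil u/q\rceil\le B^{11}$. A key $x$ belongs to \defn{bucket} $\lfloor x/q\rfloor\in[H]$, where it is represented by its $k$-bit \defn{offset} $x\bmod q$.

The buckets are the leaves of a binary tree. A node with $h\ge2$ buckets gives the first $h_1=\lceil h/2\rceil$ to its left child and the other $h_2=\lfloor h/2\rfloor$ to its right child. The depth is thus at most $11b$. The \defn{count} of a node is the number of keys in its buckets. Using the counts, a walk from the root reduces any rank or select query to a query in one bucket.

\paragraph{The buckets.}
A bucket with $c$ keys is stored as a string of $\ell(c)$ bits, where
\[
\ell(0)=0,\qquad \ell(c)=ck+9b(c-1)\quad\text{for }c\ge1.
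\]
For $c=1$, the string is the offset. For $c\ge2$, it is an AVL tree, written as a $b$-bit root pointer followed by $c$ records. A record holds an offset and four $b$-bit fields: two child pointers, the subtree size, and the height. This takes $ck+(4c+1)b\le\ell(c)$ bits, and the rest is padding.

An insertion appends a record. A deletion moves the last record into the vacated slot, and finds the pointer to that record by searching for its offset. Passing between $c=1$ and $c=2$ rewrites a string of $O(w)$ bits. Hence every operation in a bucket takes $O(b)$ steps, each touching $O(1)$ words of the string.

\section{Counting the States of the Bucket Tree}\label{sec:count}

We next show that the pointers are almost free. Call a pair $(h,m)$ \defn{feasible} if $1\le h\le B^{11}$, $0\le m\le qh$, and $m<B$. For such a pair, the number of ways to give $h$ buckets counts totaling $m$, together with arbitrary strings of the right lengths, is
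\[
\cN(h,m)=\sum_{\substack{c_1+\dots+c_h=m\\ 0\le c_j\le q}}2^{\ell(c_1)+\dots+\ell(c_h)}.
\]
For $h\ge2$, call $i$ a \defn{split} of $(h,m)$ if $(h_1,i)$ and $(h_2,m-i)$ are both feasible. There are at most $B$ splits, and
\begin{equation}\label{eq:rec}
\cN(h,m)=\sum_{\text{splits }i}\cN(h_1,i)\,\cN(h_2,m-i).
\end{equation}

\begin{lemma}\label{lem:count}
For $m\le u$ and $m<B$, we have $\cN(H,m)=O\bigl(\binom um\bigr)$.
\end{lemma}

\begin{proof}
If $q=1$ or $m=0$, then $\cN(H,m)=\binom um$. Otherwise, the minimality of $q$ gives $u>qB^{11}/2\ge B^{11}$. In particular $H>B^{11}/2$, so $m^2B^9/H\le2$.

At most $\binom H{m-j}\binom{m-1}j$ count vectors have exactly $m-j$ nonzero entries, and each contributes $q^mB^{9j}$. Since $\binom H{m-j}\le\frac{H^m}{m!}(m/H)^j$ and $\binom{m-1}j\le m^j/j!$,
\[
\cN(H,m)\le\frac{(qH)^m}{m!}\sum_{j\ge0}\frac1{j!}\Bigl(\frac{m^2B^9}H\Bigr)^j\le e^2\,\frac{(qH)^m}{m!}.
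\]
On the other hand, $\binom um\ge(u-m)^m/m!$. We have $qH\le u+q\le u(1+2B^{-11})$ and $u-m\ge u(1-B^{-10})$. As $m<B$, it follows that $(qH/(u-m))^m=O(1)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $(h,m)$ and $(h,m+1)$ are feasible, then $|\log\cN(h,m+1)-\log\cN(h,m)|=O(w)$.
\end{lemma}

\begin{proof}
Join a count vector of total $m$ to one of total $m+1$ if they differ in a single entry. Every vector on either side has between $1$ and $h$ neighbors, and the contributions of neighbors differ by a factor of at most $2^{k+9b}$. So the two sums are within a factor $h2^{k+9b}=2^{O(w)}$ of each other.
\end{proof}

\section{Encoding the Bucket Tree in the Word RAM Model}\label{sec:ram}

\subsection{Preliminaries: An Even/Odd Adapter}

\begin{lemma}\label{lem:adapter}
There are bijections $\sigma_I\colon I\to[|I|]$, one for each finite interval $I$ of integers, with the following property. If $I$ is nonempty and $J$ extends $I$ by one element at either end, then $\sigma_I$ and $\sigma_J$ disagree on at most $1+2\lceil\log|I|\rceil$ elements of $I$.
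\end{lemma}

\begin{proof}
For $|I|\le1$, there is only one bijection. Otherwise, consider the intervals $I_r=\{y:2y+r\in I\}$ for $r\in\{0,1\}$, and define
\[
\tau_I(2y+r)=2\sigma_{I_r}(y)+r,\qquad \sigma_I(x)=\min\{\tau_I(x),\,|I|-1\}.
\]
The image of $\tau_I$ consists of the first $|I_0|$ even and the first $|I_1|$ odd nonnegative integers, where $|I_0|$ and $|I_1|$ differ by at most one. If $|I_0|\ge|I_1|$, this image is $[|I|]$. If not, it is $[|I|]$ with $|I|-1$ replaced by $|I|$. So $\sigma_I$ is a bijection, and it differs from $\tau_I$ on at most one element.

The bound is trivial for $|I|=1$. For $|I|\ge2$, passing from $I$ to $J$ extends one interval $I_r$ by one element and leaves the other unchanged. Since $|I_r|\le\lceil|I|/2\rceil$, induction shows that $\tau_I$ and $\tau_J$ disagree on at most $2\lceil\log|I|\rceil-1$ elements. The two minima add at most two disagreements.
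\end{proof}

To \defn{merge} two arrays of lengths $\alpha$ and $\beta$, take $I=\{-\alpha,\dots,\beta-1\}$. Put word $j$ of the first array at index $\sigma_I(-1-j)$, and word $j$ of the second at index $\sigma_I(j)$. The result has length exactly $\alpha+\beta$. If $\alpha,\beta=O(B)$ and one of them changes by $O(1)$, then only $O(b)$ of the surviving words change index.

\subsection{The Encoding}

Let $R=2^w$. A node with $h$ buckets and count $m$ will be represented by an \defn{array} of $M(h,m)$ words and a \defn{spill}, which is an integer in $[K(h,m)]$. Given $m$, these will determine everything below the node.

\paragraph{Step 1: Choosing the sizes.}
Set
\[
M(h,m)=\max\bigl\{0,\ \lfloor\log_R\cN(h,m)\rfloor-1\bigr\}.
\]
By Lemma \ref{lem:smooth}, changing $m$ by one changes $M$ by $O(1)$. Since $M(h,0)=0$, every array has length $O(B)$.

For a leaf, set $K(1,m)=2^{\ell(m)}/R^{M(1,m)}$. For $h\ge2$ and a split $i$, write $M_1,K_1$ for the values at $(h_1,i)$, and $M_2,K_2$ for those at $(h_2,m-i)$. Set
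\[
d_i=M(h,m)-M_1-M_2,\qquad Q_i=\bigl\lceil K_1K_2/R^{d_i}\bigr\rceil,\qquad K(h,m)=\sum_{\text{splits }i}Q_i.
\]
Here $d_i\ge0$, by \eqref{eq:rec} and because $x\mapsto\max\{0,\lfloor x\rfloor-1\}$ is nondecreasing and superadditive for $x\ge0$.

\begin{claim}\label{clm:spill}
For every feasible pair, $K(h,m)<eR^2$.
\end{claim}

\begin{proof}
Drop the arguments $(h,m)$. We show by induction on $h$ that $KR^M\le(1+B/R)^{h-1}\cN$. For $h=1$, this is an equality. For $h\ge2$ and each split $i$,
\[
Q_iR^M\le(K_1R^{M_1})(K_2R^{M_2})+\cN/R.
\]
Indeed, if $M=0$, then $d_i=0$ and the ceiling has no effect. If $M>0$, then the ceiling adds at most $R^M\le\cN/R$. Summing over the at most $B$ splits, and using induction and \eqref{eq:rec}, gives
\[
KR^M\le(1+B/R)^{h-2}\cN+(B/R)\,\cN\le(1+B/R)^{h-1}\cN.
\]
Since $hB\le B^{12}\le R$, this is at most $e\cN<eR^{M+2}$.
\end{proof}

\paragraph{Step 2: Encoding a leaf.}
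The first $M(1,m)$ words of the bucket's string form the array, and the remaining bits form the spill.

\paragraph{Step 3: Encoding an internal node.}
Suppose that the left child has count $i$, and that the children have spills $s_1$ and $s_2$. Combine these into $z=s_1K_2+s_2\in[K_1K_2]$. The node's array is the merge of the children's arrays, followed by $d_i$ \defn{private words} that hold $z\bmod R^{d_i}$, low digit first. The node's spill is
\begin{equation}\label{eq:spill}
s=\sum_{\text{splits }j<i}Q_j+\bigl\lfloor z/R^{d_i}\bigr\rfloor.
\end{equation}
The last term is less than $Q_i$, so $s\in[K(h,m)]$, and $s$ determines both $i$ and that term. By Claim \ref{clm:spill}, $z<R^5$. We therefore use only the first $\min\{d_i,5\}$ private words, and let the others hold anything.

\medskip
Only the root's array is physically stored. Its count and spill go in the header, along with $u$, $k$, and $H$.

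\subsection{Queries and Updates}

We tabulate $M$, $K$, and the prefix sums in \eqref{eq:spill} for all $k$ and all feasible pairs. We also tabulate the merges for all lengths $\alpha,\beta=O(B)$. The \defn{address} of a word in a node's array is its index in the root's array. Once the counts of the node, its ancestors, and their siblings are known, an address can be found in $O(b)$ time by applying one merge per ancestor.

\paragraph{Performing a query.}
Suppose that we know the count and spill of an internal node. A binary search among the prefix sums in \eqref{eq:spill} finds $i$, and thus the counts of both children. Reading at most five private words then gives $z$, and thus the spills of both children. All of this takes $O(b)$ time, so we reach any bucket in $O(b^2)$ time. The query within the bucket touches $O(b)$ words, at a cost of $O(b)$ each.

\paragraph{Finding the words that move.}
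An update changes the counts along one root-to-leaf path. Call a word \defn{inherited} if it lies in the array of a sibling of a path node, or if it lies in the leaf's array at an index that exists both before and after the update. Each inherited word has an old address and a new address.

\begin{claim}\label{clm:moves}
Only $O(b^2)$ inherited words change address. They can be listed, with both addresses, in $O(b^2)$ time using a table of $w\cdot2^{O(b^2)}$ words.
\end{claim}

\begin{proof}
Charge each such word to the lowest path node in whose array its index changes. The word enters that node's merge at the same index before and after the update, but leaves at different indices. One input to the merge keeps its length, and the other changes length by $O(1)$. By Lemma \ref{lem:adapter}, each of the at most $11b$ internal path nodes is charged $O(b)$ times.

The list of address pairs depends only on $k$, $H$, the bucket, the sign of the update, and the old counts of the bucket and of the at most $11b$ siblings. There are $O(w)\cdot B^{O(b)}=w\cdot2^{O(b^2)}$ possibilities, each described by $O(w)$ bits. We store the list for every one of them.
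\end{proof}

\paragraph{Insertions and deletions.}
An update has four steps.
\begin{enumerate}
\item Walk to the bucket, recording the counts and spills of the path nodes and their siblings.
\item Run the update on the bucket's string, but keep the $O(b)$ changed words in a scratch list, which every read consults first. Add to this list the $O(1)$ words of the new string that are not inherited.
\item Read all the words given by Claim \ref{clm:moves}, resize the root's array, and write those words at their new addresses.
\item Using the new addresses, write the scratch list to the leaf's array and spill. Then go up the path, recomputing $z$, the private words, and the spill at each node.
\end{enumerate}
Distinct words have distinct new addresses, so after the third step every inherited word is in place. The fourth step writes everything else that the encoding uses. The second and fourth steps access $O(b)$ words at a cost of $O(b)$ each, so the total time is $O(b^2)$.

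\subsection{Completing the Building Block}

\begin{proof}[Proof of Proposition \ref{prop:block}]
By Lemma \ref{lem:count}, the root's array has $M(H,m)\le\frac1w\log\binom um+O(1)$ words. By Claim \ref{clm:spill}, the header has $O(1)$ words. The operations were analyzed above, and an empty instance has an empty array and spill $0$.

The numbers $\cN(h,m)$ are $O(B)$ words long, so they can be computed exactly from \eqref{eq:rec}. Each of the $w\cdot2^{O(b^2)}$ table entries can then be computed from its definition in $B^{O(1)}$ time.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first build an FID for one fixed scale $N$, with $w^2\le N\le U$. Let
\[
T=\log N/\log w,\qquad b=2\bigl\lceil\sqrt T\,\bigr\rceil,\qquad B=2^b,\qquad P=\sqrt B\ge2^{\sqrt T}.
\]
Then $b^2\le16T=O(w/\log w)$ and $2^{O(b^2)}=N^{O(1/\log w)}$. As $w$ is large, we have $12b^2\le w$ and $B\le N^{1/4}$. Also, the table of Proposition \ref{prop:block} takes at most $wN^{1/4}\le N/P$ words and time.

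\begin{lemma}\label{lem:scale}
There is an FID that starts empty, takes $O(N)$ time to set up, and supports any sequence of operations with at most $2N$ insertions. Queries take $O(T)$ time and updates take $O(T)$ amortized time. The FID partitions $[U]$ into intervals, of lengths $u_j$ and with $m_j<B$ keys, and at all times occupies at most
\[
\frac1w\sum_j\log\binom{u_j}{m_j}+O(N/P)\quad\text{words.}
\]
\end{lemma}

\begin{proof}
We call the intervals \defn{blocks}, and store each one by Proposition \ref{prop:block}. Initially, $[U]$ is the only block. When a block is about to receive its $B$-th key, we copy its keys to scratch space and replace it by two blocks of $B/2$ keys each, the second of which begins at a key. Blocks are never merged. Each such replacement takes $O(BT)$ time and is paid for by $B/2$ insertions into the block, so there are $O(N/B)$ blocks in all.

Every block has a numbered record. We keep the pairs (left endpoint, record number) in Theorem \ref{thm:pt}, and the sequence $(m_j)$ in Theorem \ref{thm:sums}. The former finds the index $j$ of the block containing a given key, and the record of the $j$-th block. The latter counts the keys in the earlier blocks, and finds the block containing a given rank. Each operation thus reduces to $O(1)$ operations on these structures and on one block, which take $O(T+b^2)=O(T)$ time.

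It remains to lay out memory. A block's array is stored in \defn{pages} of $P$ words, each tagged with its owner and its position in the array. The block's record holds its header and the locations of its $O(P)$ pages, so an array access takes constant time. Memory begins with a fixed region of $O(N/P)$ words, which holds the table, the two structures above, the records, and $O(B)$ scratch words. The pages follow with no gaps.

We resize arrays one word at a time. An array that runs out of room appends a page to memory. An array with two unused pages frees one, and the last page of memory is moved into the hole. This takes $O(P)$ time, and is paid for by the $P$ or more words that the array has lost since it last gained or freed a page. The waste is $O(P)$ words per block and $O(1)$ words per page, or $O(N/P)$ in total. During an operation, the space changes by only $O(B)=O(N/P)$ words.
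\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If some disjoint intervals have lengths $u_j$ and contain $m_j$ keys of $S$, then
\begin{equation}\label{eq:product}
\sum_j\log\binom{u_j}{m_j}\le\log\binom Un,
\end{equation}
because rechoosing the keys inside each interval produces $\prod_j\binom{u_j}{m_j}$ distinct sets of size $n$.

Divide time into epochs, where an epoch that begins with $N$ keys lasts for $\lfloor N/2\rfloor+1$ updates. If $N<w^2$, we store $S$ directly by Theorem \ref{thm:pt}, with constant-time operations and $O(w^3)=\polylog U$ bits. Otherwise, we use Lemma \ref{lem:scale} at scale $N$, and begin by inserting the $N$ keys. In that case $n=\Theta(N)$ throughout the epoch, so the lemma and \eqref{eq:product} give the claimed time and space bounds.

\paragraph{Changing epochs in place.}
If the old or the new epoch has $N<w^2$, then we can copy the keys out and start afresh within $\polylog U$ bits. Otherwise, the two values of $P$ agree up to a constant factor, and we work within the first
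\[
W=\frac1w\log\binom Un+\Theta(n/P)
\]
words of memory, with a large enough constant in the last term. We can compute $\log\binom Un$ to within $O(1)$ in $O(n)$ time, by multiplying the fractions $(U-i)/(i+1)$ for $i\in[n]$ in $O(w)$-bit floating point.

The old FID occupies the left end of this window. The new FID grows from the right end, with its address $a$ stored at $W-1-a$. We move the keys from the old FID to the new one in increasing order. At the end we reverse the window, so that the new FID occupies a prefix of memory.

To see that the two FIDs never overlap, let $x$ be the last key moved. The old blocks below $x$ are empty, and contribute nothing to the sum in Lemma \ref{lem:scale}. The last new block contains $x$, and all other new blocks lie below $x$. The two blocks that contain $x$, one old and one new, contribute $O(B)$ words. The remaining blocks, namely the old ones above $x$ and the new ones below $x$, are disjoint, and each holds all the keys of $S$ in its interval. By \eqref{eq:product}, the two FIDs together occupy at most $\frac1w\log\binom Un+O(n/P)\le W$ words.

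The change of epoch takes $O(n(1+\log n/\log w))$ time, which we charge to the $\Omega(n)$ updates of the epoch that just ended.
\end{proof}

\section{Open Questions}

\begin{enumerate}
\item \textbf{Smaller redundancy.} Our exponent $1/2$ comes from paying $O(\log B)$ at each of $O(\log B)$ levels. Can it be improved? The question from \cite{KLZ26} of whether redundancy $n^{1-\Omega(1)}$ is achievable in optimal time is not settled here.
\item \textbf{Worst-case updates.} Proposition \ref{prop:block} has worst-case bounds, and amortization enters only in Section \ref{sec:main}. The de-amortization in \cite{Dom26a} adds $O(n)$ bits. Can one de-amortize while keeping the space bound of Theorem \ref{thm:main}?
\end{enumerate}

\end{document}
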